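\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{mydef}{DEFINITION}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\bf 1}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf An Upper Bound on the Critical Temperature of the Dilute Bose Gas with Attractive Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dilute Bose gas with a non-negative pair potential does not condense above the temperature $(1+o(1))T_0$, where $T_0$ is the critical temperature of the ideal gas. We prove this bound for potentials with an attractive part. The potential may have finite range, or a hard core and a van der Waals tail. Its strength is restricted only by the requirement that it lie strictly below the threshold for many-body binding. In the same range of temperatures the one-particle density matrix decays exponentially and the pressure is analytic, so the attraction does not liquefy the gas either.
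\end{abstract}

\section{Introduction and main theorems}

Seiringer and Ueltschi \cite{SU} proved that the critical temperature of a three dimensional dilute Bose gas with density $\rho$ and scattering length $a$ satisfies
\begin{equation}\label{old}
T_c\leq T_0\big(1+{\rm const.}\,(a\rho^{1/3})^{1/2}\big),\qquad T_0\equiv4\pi\big(\rho/\zeta(3/2)\big)^{2/3}.
\end{equation}
Here $\hbar=k_B=1$ and the particles have mass $1/2$. A refinement has recently been given in \cite{NNSS}. The proof of (\ref{old}) needs a non-negative potential. In that case the Feynman--Kac formula bounds the one-particle density matrix pointwise by that of the ideal gas.

Interatomic potentials always have an attractive part. For the ground state energy, Lieb and Yngvason \cite{LY} proposed that positivity of the potential can be replaced by the absence of many-body bound states, and Lee \cite{Lee} and Yin \cite{Yin} treated potentials with a small negative part. At positive temperature, the available tool for attractive potentials is the cluster expansion of Ginibre \cite{Gin}; see also \cite{PU}. Its convergence criterion restricts the fugacity by a factor $e^{-2\beta B}$, where $B$ is the classical stability constant. This constant is positive as soon as the potential is negative somewhere. Near $T_0$, however, $\beta$ is large and the fugacity is close to one. To our knowledge, even the bound $T_c\leq{\rm const.}\,T_0$ has remained open for such potentials.

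In Theorem 1 and Corollary 1 we prove $T_c\leq(1+o(1))T_0$ for potentials strictly below the threshold for many-body binding. In Theorem 2 we show that the pressure has no singularity in this region.

We now define the model. The Hamiltonian of $N$ bosons in the cube $\Lambda=(0,L)^3$, with Dirichlet boundary conditions, is
\begin{equation}
H_N\equiv\sum_{i=1}^N-\Delta_i+\sum_{1\leq i<j\leq N}v(x_i-x_j).
\end{equation}
The potential $v$ is a radial Borel function. For some $r_0\geq0$, it equals $+\infty$ when $|x|<r_0$ and it is bounded on $|x|\geq r_0$. We assume that either $v$ has compact support, or
\begin{equation}\label{tail}
r_0>0\quad\text{and}\quad|v(x)|\leq{\rm const.}\,|x|^{-s}\ \text{ for }|x|\geq r_0,\ \text{ with some }s>5.
\end{equation}
Infinite potentials are understood as monotone limits of their truncations. Thus wave functions of finite energy vanish where the potential is infinite.

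\begin{mydef}[Strictly non-binding potential]
The potential $v$ is strictly non-binding if there is $\lambda>1$ such that, for every $N$,
\begin{equation}\label{nb}
\sum_{i=1}^N-\Delta_i+\lambda\sum_{i<j}v(x_i-x_j)\geq0\quad\text{on }L^2(\R^{3N}).
\end{equation}
\end{mydef}

Note: It is equivalent to require (\ref{nb}) on symmetric functions only. Every $v\geq0$ has this property. So does a finite range potential with a positive core and a shallow enough well, because the lower bound of \cite[Corollary 1]{Yin}, applied to $2v$, excludes bound states. Examples with a van der Waals tail are given in Corollary 2. The condition does not ask that the attraction be weak. It is expected to hold for spin-polarized hydrogen \cite{SN}.

The partition function at inverse temperature $\beta=1/T$ and fugacity $z$ is
\begin{equation}
Z_\Lambda(\beta,z)\equiv\sum_{N\geq0}z^N\Tr e^{-\beta H_N},
\end{equation}
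where the trace is over symmetric functions. By (\ref{nb}) we have $H_N\geq(1-\lambda^{-1})\sum_i-\Delta_i$. Comparison with an ideal gas then gives
\begin{equation}\label{Zup}
|Z_\Lambda(\beta,z)|\leq\exp\big({\rm const.}\,\beta^{-3/2}|\Lambda|\big)\qquad\text{for }|z|\leq1.
\end{equation}
For $0<z<1$, let $\gamma_\Lambda(x,y)\geq0$ be the one-particle density matrix of the Gibbs state, and let $\rho_\Lambda(\beta,z)=\langle N\rangle/|\Lambda|$. The density of the ideal gas is
\[
\rho^{\rm id}(\beta,z)\equiv\sum_{k\geq1}z^k(4\pi\beta k)^{-3/2}.
\]

\begin{thm}
Let $v$ be strictly non-binding. There are positive constants $\kappa$, $\beta_0$ and $C$, depending only on $v$, with the following property. If $\beta\geq\beta_0$ and
\begin{equation}
0<z\leq z_\beta\equiv\exp(-\beta^{-2\kappa}),
\end{equation}
then for all $L$ and all $x\in\Lambda$,
\begin{equation}\label{decay}
\int_\Lambda\gamma_\Lambda(x,y)\,e^{|x-y|/\xi}\,dy\leq C\beta^{2\kappa},\qquad\xi\equiv8\beta^{1/2+2\kappa}.
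\end{equation}
Moreover,
\begin{equation}\label{dens}
\limsup_{L\to\infty}\big|\rho_\Lambda(\beta,z)-\rho^{\rm id}(\beta,z)\big|\leq C\beta^{-3/2-\kappa}.
\end{equation}
\end{thm}

Note: By the Schur test, (\ref{decay}) bounds the largest eigenvalue of $\gamma_\Lambda$ uniformly in the volume. Hence there is no Bose--Einstein condensation.

An attractive force could also cause a transition to a liquid which is not Bose condensed. The next theorem excludes this.

\begin{thm}
Let $v$ be strictly non-binding. The constants in Theorem 1 can be chosen so that $Z_\Lambda(\beta,z)\neq0$ for all $\beta\geq\beta_0$, all $L$ and all complex $z$ with $|z|\leq z_\beta$. The pressure
\begin{equation}
P(\beta,z)\equiv\lim_{L\to\infty}(\beta|\Lambda|)^{-1}\log Z_\Lambda(\beta,z)
\end{equation}
exists and is analytic in $z$ in a neighborhood of this disc.
\end{thm}

Note: In the appendix we show that the first assertion of Theorem 2 fails for every potential with a hard core which has a bound state. For hard cores, the hypothesis is therefore optimal except at the threshold itself.

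Theorems 1 and 2 have the following consequences.

\begin{cor}
Let $v$ be strictly non-binding. There are $T_1>0$ and $C_1$, depending only on $v$, such that the following holds whenever
\begin{equation}\label{range}
T_0\,(1+C_1T_0^{\kappa})\leq T\leq T_1.
\end{equation}
For all large $L$, the fugacity at which $\rho_\Lambda(\beta,z)=\rho$ is less than $z_\beta$. Thus (\ref{decay}) holds at density $\rho$ and temperature $T$. In this sense,
\begin{equation}\label{Tc}
T_c\leq T_0\big(1+{\rm const.}\,\rho^{2\kappa/3}\big)\qquad\text{as }\rho\to0.
\end{equation}
\end{cor}

\begin{proof}
We have $\sum_kk^{-3/2}(1-z_\beta^k)\leq\sum_kk^{-3/2}\min\{1,k\beta^{-2\kappa}\}\leq C\beta^{-\kappa}$. Hence (\ref{dens}) gives
\[
\liminf_{L\to\infty}\rho_\Lambda(\beta,z_\beta)\geq(1-CT^\kappa)(T/T_0)^{3/2}\rho.
\]
Choose $T_1\leq1/\beta_0$ with $CT_1^\kappa\leq1/2$. The right side exceeds $\rho$ if $2T_0\leq T\leq T_1$. It also exceeds $\rho$ if $T\leq2T_0$ and (\ref{range}) holds with $C_1$ large. The claim follows because $\rho_\Lambda$ is continuous and strictly increasing in $z$, and vanishes at $z=0$.
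\end{proof}

\begin{cor}
Assume that $v$ satisfies (\ref{tail}) and that $v(x)\geq-C_6|x|^{-6}$ with $C_6<3r_0^4/64$. Then the conclusions of Theorems 1 and 2 and of Corollary 1 hold.
\end{cor}

\begin{proof}
Let $d_i$ be the distance from $x_i$ to its nearest neighbor. The balls of radius $d_i/2$ around the points $x_j$ with $d_j\geq d_i$ are disjoint. Since $|x|^{-6}$ is subharmonic away from the origin,
\[
\sum_{i<j}|x_i-x_j|^{-6}\leq\sum_i\frac6{\pi d_i^3}\int_{|x|\geq d_i/2}|x|^{-6}dx=64\sum_id_i^{-6}.
\]
As in \cite{Dys}, we fix all particles except $x_i$ and consider a ray from the center of one of their Voronoi cells to its boundary. On this ray the wave function $f$ vanishes for $r<r_0$, so $|f(r)|^2\leq r_0^{-1}\int|f'(t)|^2t^2dt$. We multiply by $r^{-4}$ and integrate over $r\geq r_0$ and over all rays. This gives $d_i^{-6}\leq(3r_0^4)^{-1}(-\Delta_i)$ on the form domain. Therefore (\ref{nb}) holds for $\lambda>1$ close to one.
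\end{proof}

Remark: The exponent $\kappa$ from our proof is small, and it depends on $\lambda$ and $s$. For $v\geq0$ the error term in (\ref{old}) is better than ours. The new point in (\ref{Tc}) is that the leading term $T_0$ is obtained without any sign condition. We do not prove that condensation occurs below $T_0$.

\section{Proofs}

\subsection{Proof of Theorem One}

\begin{proof}
We write the gas as a system of Brownian paths and group the paths which come close to each other into clusters. Different clusters interact only through a weak tail. Inside a cluster, the Boltzmann factor can be exponentially large in $\beta$, so we never bound it pointwise. We shall instead use (\ref{nb}) to bound one of its moments.

We first fix the parameters. Put $\theta=1/4$ if $v$ has compact support, and $\theta=(s-5)/(4s-8)$ otherwise. Let $J$ be the integer from Lemma 1 below, which depends only on $\lambda$. We set
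\begin{equation}\label{par}
\kappa\equiv\theta/J,\qquad m^{-1}\equiv\text{the least even integer greater than }\beta^\kappa,\qquad\eps\equiv m^J.
\end{equation}
For large $\beta$ we have $\frac12\beta^{-\kappa}\leq m<\beta^{-\kappa}$, so $z_\beta<e^{-m^2}$. Also $\eps\beta^\theta\to1$.

We measure lengths in units of $\sqrt\beta$. The inverse temperature becomes one and the potential becomes $v_\beta(x)=\beta v(\sqrt\beta x)$, which again satisfies (\ref{nb}). We split it as
\begin{equation}
v_\beta=w+u,\qquad w\equiv v_\beta\one(|x|\leq\eps),\qquad u\equiv v_\beta\one(|x|>\eps).
\end{equation}
For large $\beta$, every configuration which respects the hard cores satisfies
\begin{equation}\label{ubound}
\sum_{j:j\neq i}|u(x_i-x_j)|\leq\eps/\lambda\quad\text{for all }i,\qquad\text{and moreover}\quad\|u\|_1\leq\eps.
\end{equation}
Indeed, $u=0$ if $v$ has compact support. In the case (\ref{tail}), packing bounds the sum by $C\beta(\eps\sqrt\beta)^{3-s}$, and $\|u\|_1$ obeys the same bound. This is $o(\eps)$ because $\theta(s-2)<(s-5)/2$. From (\ref{nb}) and (\ref{ubound}) we obtain
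\begin{equation}\label{wnb}
\sum_{i=1}^N-\Delta_i+\lambda\sum_{i<j}w(x_i-x_j)\geq-\eps N\qquad\text{for all }N.
\end{equation}

Next we recall the loop representation \cite{Gin,BR}. A \emph{path} is a continuous map $\omega:[0,k]\to\R^3$ with $k=k(\omega)\in\N$. It is a \emph{loop} if $\omega(0)=\omega(k)$. Its \emph{legs} are the $k$ maps $t\mapsto\omega(j+t)$, $t\in[0,1]$, where $0\leq j<k$. Let $W^k_{xy}$ be the Wiener measure on paths from $x$ to $y$, with total mass $g_k(x-y)$, where $g_t(x)=(4\pi t)^{-3/2}e^{-x^2/4t}$. Define
\begin{equation}
\sigma_{xy}\equiv\sum_{k\geq1}z^kW^k_{xy},\qquad\mu\equiv\sum_{k\geq1}\frac{z^k}k\int_{\R^3}dx\,W^k_{xx},\qquad\cM\equiv\sum_{n\geq0}\frac1{n!}\mu^{\otimes n}.
\end{equation}
For a finite family $\Gamma$ of paths, let $\#\Gamma$ be the number of paths and $k(\Gamma)$ the number of legs. For a pair potential $f$ we put
\[
U_f(\Gamma)\equiv\sum_{\{a,b\}}\int_0^1f\big(a(t)-b(t)\big)\,dt,\qquad U\equiv U_{v_\beta},
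\]
where the sum is over unordered pairs of distinct legs. The Feynman--Kac formula says that
\begin{equation}\label{FK}
Z_\Lambda=\int_{\Gamma\subset\Lambda}e^{-U(\Gamma)}d\cM,\qquad
Z_\Lambda\gamma_\Lambda(x,y)=\int_{\Gamma\subset\Lambda}e^{-U(\Gamma)}d(\sigma_{xy}\otimes\cM).
\end{equation}
We will often use the fact that summing over all ways to split a family into two turns $\cM$ into $\cM\otimes\cM$.

Two distinct legs $a,b$, possibly of the same path, have a \emph{contact} if $|a(t)-b(t)|\leq\eps$ for some $t$. In that case $a(t)$ and $b(t)$ are called \emph{contact points}. We write $\Gamma\sim\Gamma'$ if a leg of $\Gamma$ has a contact with a leg of $\Gamma'$. A non-empty family is \emph{connected} if its paths form a connected graph under $\sim$. The \emph{clusters} of a family are its connected components. If $\Gamma\not\sim\Gamma'$, then (\ref{ubound}) gives
\begin{equation}\label{split}
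e^{-\eps k(\Gamma)}e^{-U_w(\Gamma)-U(\Gamma')}\leq e^{-U(\Gamma\cup\Gamma')}\leq e^{\eps k(\Gamma)}e^{-U_w(\Gamma)-U(\Gamma')}.
\end{equation}

We need a measure of the size of a path. For a piece of a path and $r>0$, let $n_r$ be the least number of subintervals into which its time interval can be cut so that each has an image of diameter at most $r$. The \emph{steps} of a path are its pieces on the intervals $[j\eps^2,(j+1)\eps^2]$. Define
\begin{equation}
Y(\Gamma)\equiv\eps^2\sum_{\text{steps of }\Gamma}n_\eps\ \geq\ k(\Gamma).
\end{equation}
For two legs $a,b$, we can cut $[0,1]$ into at most $\eps^{-2}(Y(a)+Y(b))$ intervals on each of which $a-b$ has an image of diameter at most $2\eps$. So the translations of $b$ which produce a contact with $a$ have volume at most $C\eps(Y(a)+Y(b))\leq2C\eps Y(a)Y(b)$.

Let $\int^\circ$ denote the integral over families whose first path starts in $[0,1]^3$. Summing the last bound over pairs of legs, we obtain, for every translation invariant positive measure $\pi$ on non-empty families,
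\begin{equation}\label{touch}
\int\one(\Gamma'\sim\Gamma)\,\pi(d\Gamma')\leq C\eps\,Y(\Gamma)\int^\circ Y\,d\pi.
\end{equation}

We use two nested grids of closed cubes: \emph{blocks} of side $m^{-2}$ and \emph{cells} of side $m^4$. Let $A(\Gamma)$ be the set of blocks met by $\Gamma$, and let $S(\Gamma)$ be the set of cells which contain a contact point of $\Gamma$. Their cardinalities are $|A(\Gamma)|$ and $|S(\Gamma)|$. With $Q_0=[0,m^{-2}]^3$, let $\cR$ denote either of the following two measures:
\begin{enumerate}
\item (closed case) the restriction of $\cM$ to non-empty families whose first loop starts in $Q_0$;
\item (open case) $\int_{Q_0}dx\int_{\R^3}dy\ \sigma_{xy}\otimes\cM$.
\end{enumerate}
The main estimate is the following lemma, which is proved in Section 2.3.

\begin{lem}
For each $\lambda>1$ there are an integer $J\geq300$ and a number $m_0>0$ with the following property. Let $m\leq m_0$ with $m^{-1}\in2\N$, let $\eps=m^J$ and let $0<z\leq e^{-m^2}$. Suppose that $w$ is bounded below, vanishes for $|x|>\eps$ and satisfies (\ref{wnb}). Then, in both the closed and the open case,
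\begin{equation}\label{main}
\int\one\big(\Gamma\text{ connected},\ S(\Gamma)\neq\emptyset\big)\,e^{-U_w(\Gamma)+m^3Y(\Gamma)+|A(\Gamma)|}\,d\cR\leq m^4.
\end{equation}
Furthermore,
\begin{equation}\label{oneloop}
\int^\circ e^{m^3Y}d\mu\leq C.
\end{equation}
\end{lem}

Let $\nu\equiv\one(\Gamma\text{ connected})e^{-U_w}\cM$. A connected family with $S(\Gamma)=\emptyset$ is a single path with $U_w=0$. So Lemma 1 implies
\begin{equation}\label{numass}
\int^\circ e^{m^3Y}d\nu\leq C.
\end{equation}

We now prove (\ref{decay}). In (\ref{FK}) we separate the cluster of the open path from the other loops and use (\ref{split}). The integral over the other loops is at most $Z_\Lambda$. Hence
\begin{equation}
\gamma_\Lambda(x,y)\leq{\mathcal G}(x-y)\equiv\int\one(\Gamma\text{ connected})\,e^{-U_w+\eps k}\,d(\sigma_{xy}\otimes\cM).
\end{equation}
We multiply by $e^{m^2|x-y|/2}$, integrate over $y$ and average over $x\in Q_0$. Since $m^2|x-y|/2\leq|A(\Gamma)|$, the families with $S(\Gamma)\neq\emptyset$ contribute at most $m^4$, by (\ref{main}). The others contribute at most
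\[
\sum_{k\geq1}e^{-m^2k+\eps k}\int g_k(x)e^{m^2|x|/2}dx\leq8\sum_{k\geq1}e^{-(m^2-\eps-m^4)k}\leq Cm^{-2}.
\]
In the original units this gives (\ref{decay}).

It remains to prove (\ref{dens}). In the present units it says that the two densities differ by $O(m)$. Let $\PP$ be the probability measure $Z_\Lambda^{-1}\one(\Gamma\subset\Lambda)e^{-U}\cM$. The same use of (\ref{split}) shows that, for $f\geq0$,
\begin{equation}\label{clsum}
\E\sum_{\text{clusters }\Gamma'}f(\Gamma')\leq\int_{\Gamma'\subset\Lambda}f\,e^{\eps k}d\nu.
\end{equation}
We take $f=k$ and use $ke^{\eps k}\leq Cm^{-3}e^{m^3Y}$ for the clusters with a contact. By (\ref{main}),
\[
\rho_\Lambda\leq\sum_{k\geq1}z^ke^{\eps k}(4\pi k)^{-3/2}+Cm\leq\rho^{\rm id}+Cm.
\]
For the lower bound we count only the loops which have no contact at all. The first inequality in (\ref{split}) gives
\[
\langle N\rangle\geq\int_{\omega\subset\Lambda}\one\big(S(\omega)=\emptyset\big)\,k\,e^{-\eps k}\,\PP(\Gamma\not\sim\omega)\,\mu(d\omega).
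\]
By (\ref{clsum}), (\ref{touch}) and (\ref{numass}), we have $\PP(\Gamma\sim\omega)\leq C\eps m^{-3}Y(\omega)$. Therefore
\[
\liminf_{L\to\infty}\rho_\Lambda\geq\int^\circ k\,\Big(1-\one\big(S(\omega)\neq\emptyset\big)-C\eps m^{-3}Y\Big)d\mu\geq\rho^{\rm id}-m-C\eps m^{-9}.
\]
In the last step we used (\ref{oneloop}), and (\ref{main}) for the potential $w=0$. This proves (\ref{dens}).
\end{proof}

\subsection{Proof of Theorem Two}

\begin{proof}
We use the following criterion of Poghosyan and Ueltschi \cite[Theorem 2.1]{PU}. Let $\tilde\nu$ be a complex measure, and let $\Phi$ be a symmetric measurable function with values in $\R\cup\{+\infty\}$. Suppose that there are functions $\mathsf a,\mathsf b\geq0$ with $\int e^{\mathsf a+2\mathsf b}d|\tilde\nu|<\infty$ such that, for all arguments,
\begin{equation}\label{PUcond}
\sum_{i<j}\Phi(\Gamma_i,\Gamma_j)\geq-\sum_i\mathsf b(\Gamma_i),\qquad
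\int\big|e^{-\Phi(\Gamma,\Gamma')}-1\big|\,e^{\mathsf a(\Gamma')+2\mathsf b(\Gamma')}\,|\tilde\nu|(d\Gamma')\leq\mathsf a(\Gamma).
\end{equation}
Then
\begin{equation}\label{polymer}
\sum_{n\geq0}\frac1{n!}\int\prod_{i<j}e^{-\Phi(\Gamma_i,\Gamma_j)}\,d\tilde\nu^{\otimes n}
\end{equation}
is the exponential of its Mayer expansion over connected graphs, and this expansion converges absolutely.

We keep the notation of Section 2.1, but now $z$ is complex with $|z|\leq e^{-m^2}$. Consider the connected families of loops in $\Lambda$ with $U<\infty$, and on them the measure $\tilde\nu=e^{-U}\cM$. Put
\[
\Phi(\Gamma,\Gamma')\equiv\begin{cases}+\infty&\text{if }\Gamma\sim\Gamma',\\ U_u(\Gamma\cup\Gamma')-U_u(\Gamma)-U_u(\Gamma')&\text{otherwise.}\end{cases}
\]
Decomposing the families in (\ref{FK}) into clusters shows that (\ref{polymer}) equals $Z_\Lambda$.

We take $\mathsf a=m^4Y$ and $\mathsf b=\eps k$. The first condition in (\ref{PUcond}) follows from (\ref{ubound}). The same bound gives $|\tilde\nu|\leq e^{\eps k}\nu$, where $\nu$ is taken at fugacity $e^{-m^2}$, and
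\[
\big|e^{-\Phi(\Gamma,\Gamma')}-1\big|\leq\one(\Gamma\sim\Gamma')+e^{\eps k(\Gamma')}\sum_{a,b}\int_0^1\big|u\big(a(t)-b(t)\big)\big|\,dt.
\]
Here $a$ and $b$ run over the legs of $\Gamma$ and $\Gamma'$. The integral of the last sum over all translations of $\Gamma'$ is at most $\eps k(\Gamma)k(\Gamma')$. By (\ref{touch}) and (\ref{numass}), the integral in (\ref{PUcond}) is thus at most
\[
C\eps\,Y(\Gamma)\int^\circ Ye^{(m^4+4\eps)Y}d\nu\leq C\eps m^{-3}Y(\Gamma)\leq\mathsf a(\Gamma).
\]
The finiteness of $\int e^{\mathsf a+2\mathsf b}d|\tilde\nu|$ also follows from (\ref{numass}). Hence $Z_\Lambda\neq0$ for $|z|\leq e^{-m^2}$.

The functions $|\Lambda|^{-1}\log Z_\Lambda$ are analytic for $|z|<e^{-m^2}$ and vanish at zero. Their real parts are bounded above by (\ref{Zup}). By the Borel--Carath\'eodory inequality they are locally bounded, uniformly in $L$.

The coefficient of $z^N$ in $\log Z_\Lambda$ is a finite sum of integrals over connected graphs of clusters in $\Lambda$, with $N$ legs in total. The integrands are translation invariant. They are integrable modulo translations, as one sees by applying the last estimate along a spanning tree. So each Taylor coefficient of $|\Lambda|^{-1}\log Z_\Lambda$ converges as $L\to\infty$, by dominated convergence. It follows that the functions converge locally uniformly for $|z|<e^{-m^2}$. Since $z_\beta<e^{-m^2}$, the theorem is proved.
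\end{proof}

\subsection{Proof of Lemma 1}

\begin{proof}
By monotonicity we may take $z=e^{-m^2}$. Set
\begin{equation}
p\equiv\frac{1+\lambda}2,\qquad q\equiv\frac p{p-1},\qquad\alpha\equiv\frac p\lambda<1,\qquad J\equiv\lceil216\cdot40\,q\rceil.
\end{equation}
In the rest of Section 2, the constants $C$ depend only on $\lambda$. The constants $C_K$ may also depend on a parameter $K\geq1$. The number $m$ is small, depending on $\lambda$ and $K$.

Let $A$ be a finite set of blocks containing $Q_0$, and let $S$ be a non-empty set of cells contained in these blocks. Let $E_{A,S}$ be the set of connected families with $A(\Gamma)=A$ and $S(\Gamma)=S$. Let $\Omega$ be the interior of the union of the blocks in $A$. Then $|\Omega|=m^{-6}|A|$. Since the blocks are closed, every family in $E_{A,S}$ lies in $\Omega$.

We use H\"older's inequality to separate the Boltzmann factor from the small probability of the contacts. Such a separation of a stability bound from a small factor is familiar from constructive field theory \cite{GJ}. We need three estimates, which are proved in the following subsections. The first two concern free paths.

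\begin{lem}
The bound (\ref{oneloop}) holds. For each $K$ and all small $m$,
\begin{equation}\label{I3}
\int_{E_{A,S}}m^{-6\#\Gamma}e^{Km^3Y}d\cR\leq C_Km^{-14}e^{-K|A|}.
\end{equation}
\end{lem}

\begin{lem}
For all small $m$,
\begin{equation}\label{I2}
\int_{E_{A,S}}m^{6\#\Gamma}d\cR\leq Cm^{-2}e^{C|A|}\big(2\eps^{1/108}\big)^{|S|}.
\end{equation}
\end{lem}

The third estimate is the only place where (\ref{wnb}) is used.

\begin{lem}
For all small $m$,
\begin{equation}\label{I1}
\int_{E_{A,S}}e^{-pU_w}d\cR\leq C|\Omega|^2e^{C|S|}.
\end{equation}
\end{lem}

Let $K\geq2q$. We write
\[
e^{-U_w+m^3Y}=\big(e^{-pU_w}\big)^{1/p}\big(m^{6\#\Gamma}\big)^{1/(2q)}\big(m^{-6\#\Gamma}e^{2qm^3Y}\big)^{1/(2q)}.
\]
H\"older's inequality and the three lemmas give
\begin{equation}\label{holder}
\int_{E_{A,S}}e^{-U_w+m^3Y+|A|}d\cR\leq C_Km^{-14}\,e^{(C-K/(2q))|A|}\,\big(C\eps^{1/(216q)}\big)^{|S|}.
\end{equation}
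By the choice of $J$, the last factor is at most $m^{39|S|}$. The blocks of $A$ contain $m^{-18}|A|$ cells, so
\[
\sum_{S\neq\emptyset}m^{39|S|}\leq e^{m^{21}|A|}-1\leq m^{21}e^{|A|}.
\]
Call two blocks adjacent if they have a common point. If $E_{A,S}\neq\emptyset$, then $A$ is connected. There are at most $C^n$ connected sets of $n$ blocks containing $Q_0$. We can therefore fix $K$, depending only on $\lambda$, such that the sum of (\ref{holder}) over all $A$ and $S$ is at most $C_Km^7$. For small $m$ this proves (\ref{main}).
\end{proof}

\subsection{Proof of Lemma 2}

\begin{proof}
We start with an estimate for one path, which is also needed for Lemma 3. Call a step \emph{rough} if $n_\eps>\eps^{-1/10}$, and define
\[
X(\Gamma)\equiv\sum_{\text{rough steps of }\Gamma}n_\eps,\qquad F_K(\omega)\equiv\exp\big(Km^3Y(\omega)+Kn_{m^{-2}}(\omega)+X(\omega)\big).
\]
We claim that
\begin{equation}\label{onepath}
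\int F_K\,dW^k_{xx}\leq C_Kk^{-3/2}e^{m^2k/2},\qquad\int dy\int F_K\,dW^k_{xy}\leq C_Ke^{m^2k/2}.
\end{equation}

Consider Brownian motion with generator $\Delta$ on $[0,t]$, and the successive times at which it has moved a distance $r/2$. Their increments $\tau$ are independent, and $\E e^{-h^2\tau/r^2}=(h/2)/\sinh(h/2)$ for $h>0$. Therefore
\[
\PP(n_r>j)\leq e^{h^2t/r^2}\left(\frac{h/2}{\sinh(h/2)}\right)^j.
\]
Choosing $h$ large, we find
\begin{equation}\label{nr}
\E e^{Kn_r}\leq C_Ke^{C_Kt/r^2}.
\end{equation}
The values of $n_\eps$ on different steps are independent. By (\ref{nr}), each has all exponential moments bounded uniformly in $\eps$. So for one step,
\[
\E e^{6Km^3\eps^2n_\eps}\leq1+C_Km^3\eps^2,\qquad\E e^{6n_\eps\one(\text{rough})}\leq1+Ce^{-\eps^{-1/10}}\leq1+m^3\eps^2.
\]
We combine these bounds with (\ref{nr}) for $r=m^{-2}$, using H\"older's inequality. The result is $\E F_K^2\leq C_Ke^{C_Km^3t}$ for $t\in\eps^2\N$. This implies the second bound in (\ref{onepath}).

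For a loop, $F_K$ is at most the product of its values on the two halves of the loop. Each half consists of whole steps, because $\eps^{-2}$ is even. Under the normalized measure, the first half and the time reversed second half each have density at most $g_{k/2}(0)/g_k(0)=2^{3/2}$ with respect to Brownian motion. Schwarz's inequality now gives the first bound in (\ref{onepath}). Summing it over $k$ proves (\ref{oneloop}).

We turn to (\ref{I3}). A path $\omega$ meets at most $27n_{m^{-2}}(\omega)$ blocks. With $f\equiv m^{-6}F_{27K}$, the left side of (\ref{I3}) is thus at most
\begin{equation}\label{conn}
e^{-K|A|}\int\one(\Gamma\text{ connected})\prod_{\omega\in\Gamma}f(\omega)\,d\cR.
\end{equation}
By (\ref{touch}) and (\ref{onepath}), every path $\omega$ satisfies
\begin{equation}\label{KP}
\int\one(\omega'\sim\omega)f(\omega')e^{m^3Y(\omega')}\mu(d\omega')\leq C_K\eps m^{-9}Y(\omega)\leq m^3Y(\omega).
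\end{equation}
We bound the indicator in (\ref{conn}) by a sum over spanning trees rooted at the first path $\omega$. Let ${\mathcal T}_d(\omega)$ be the $\cM$-integral, over the other paths, of the product of their weights $f$ times the number of spanning trees of depth at most $d$. Then ${\mathcal T}_0=1$ and
\[
{\mathcal T}_{d+1}(\omega)=\exp\int\one(\omega'\sim\omega)f(\omega'){\mathcal T}_d(\omega')\mu(d\omega').
\]
By (\ref{KP}) and induction, ${\mathcal T}_d\leq e^{m^3Y}$ for all $d$. So the integral in (\ref{conn}) is at most the integral of $fe^{m^3Y}$ over the first path. (In the closed case we also use $1/n!\leq1/(n-1)!$.) By (\ref{onepath}), this is at most
\[
C_Km^{-6}|Q_0|\sum_{k\geq1}e^{-m^2k/2}\leq C_Km^{-14}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma 3}

\begin{proof}
We divide $E_{A,S}$ into two parts.

First, suppose that at least half of the cells of $S$ are within distance $\eps$ of a rough step. A step can be covered by $\lceil n_\eps\eps m^{-4}\rceil$ sets of diameter at most $m^4$. So the number of cells within distance $\eps$ of a rough step is at most
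\[
C(1+n_\eps\eps m^{-4})\leq n_\eps/|\log\eps|.
\]
Hence $1\leq\eps^{|S|/2}e^{X(\Gamma)}$. We insert this bound and drop all constraints except that the loops start in $\Omega$. By (\ref{onepath}), the loops give a factor at most $\exp(Cm^6|\Omega|)=e^{C|A|}$. The open path, if present, gives at most $Cm^{-2}$. So this part contributes at most $Cm^{-2}e^{C|A|}\eps^{|S|/2}$.

Second, suppose that at least half of the cells of $S$ are farther than $\eps$ from all rough steps. Call the initial point $\omega(t)$ of a step a \emph{node}, and call $t$ mod $1$ its \emph{phase}. There are $\eps^{-2}$ phases. For a cell $c$, let $N_c$ be the number of ordered pairs of distinct nodes which have the same phase, lie within $m^4/2$ of $c$, and lie within $3\eps^{9/10}$ of each other.

A step which is not rough has diameter at most $\eps^{9/10}$. Hence $N_c\geq1$ for at least half of the cells of $S$. Divide the grid of cells into $27$ classes modulo $3$. There is then a set $S'\subset S$ contained in one class, with $|S'|\geq|S|/54$ and $\prod_{c\in S'}N_c\geq1$. There are at most $2^{|S|}$ choices for $S'$. So it suffices to prove, for each of them,
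\begin{equation}\label{mom}
\int_{\Gamma\subset\Omega}m^{6\#\Gamma}\prod_{c\in S'}N_c\,d\cR\leq Cm^{-2}e^{C|A|}\eps^{|S'|/2}.
\end{equation}

Expanding the product marks $2|S'|$ nodes. They are distinct, because nodes which belong to different cells of $S'$ are at least $m^4$ apart. Denote their positions and phases by $(x_i,\tau_i)$, and put
\[
G_{ij}\equiv\sum_{t>0,\ t\equiv\tau_j-\tau_i\ {\rm mod}\ 1}z^tg_t(x_i-x_j).
\]
Assign to each marked node the next marked node on its path. On a loop this is meant cyclically, so a node may be its own successor. The last marked node of the open path has no successor. This assignment determines how the marked nodes are distributed over the paths and in which order.

We drop the constraint $\omega\subset\Omega$ for the paths with marked nodes. By the Markov property, the factors are then as follows.
\begin{enumerate}
\item A loop with marked nodes gives $m^6$ times the product of the $G_{ij}$ around its cycle. Here the factor $1/k$ in $\mu$ cancels the $k$ possible times of one marked node with given phase.
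\item An open path with marked nodes gives $m^6$ times the product of the $G_{ij}$ along its chain, times at most $(1-z)^{-2}$ from its two ends. An open path without marked nodes gives at most $m^6|Q_0|(1-z)^{-1}\leq Cm^{-2}$.
\item All the loops without marked nodes together give at most $\exp(Cm^6|\Omega|)=e^{C|A|}$.
\end{enumerate}
We sum over all assignments of successors. The density of the marked nodes is at most
\begin{equation}\label{perm}
Cm^{-2}e^{C|A|}\prod_i\Big(1+\sum_jG_{ij}\Big).
\end{equation}

If $i$ and $j$ belong to the same cell, their phases agree and $G_{ij}\leq\sum_{k\geq1}g_k(0)\leq C$. Otherwise $d\equiv|x_i-x_j|\geq m^4$. Since $m^2t+d^2/(8t)\geq md/2$, we get
\[
G_{ij}\leq e^{-md/2}\sum_t(4\pi t)^{-3/2}e^{-d^2/(8t)}\leq Cm^{-12}e^{-md/2}.
\]
Summing over the grid of cells gives $1+\sum_jG_{ij}\leq Cm^{-27}$. For each cell, the sum over the common phase and the integral over the two positions give a factor at most $C\eps^{-2}\eps^{27/10}$. So the left side of (\ref{mom}) is at most
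\[
Cm^{-2}e^{C|A|}\big(Cm^{-54}\eps^{7/10}\big)^{|S'|}.
\]
Since $\eps^{1/5}\leq m^{60}$, this proves (\ref{mom}).
\end{proof}

\subsection{Proof of Lemma 4}

\begin{proof}
On $E_{A,S}$ the potential $w$ acts only inside the cells of $S$. We shall absorb its attractive part by its repulsive part and by the kinetic energy in a neighborhood $D$ of these cells. Local kinetic energy is used for this purpose in the study of the ground state energy in \cite{Yin}. Here we must derive the local inequality from the global assumption (\ref{wnb}), and we need $|D|\leq C|S|$ uniformly in $m$. Once this is done, the min-max principle reduces (\ref{I1}) to a one-body problem.

First we construct $D$. Let $\bar S$ be the union of the cells of $S$, and let $y$ run over their centers. Fix $M$ with $\pi^2/M^2\leq\min\{(1-\alpha)/2,\,1/6\}$, and define
\begin{equation}
\phi(x)\equiv2e^{M+1}m^4\sum_y\frac{e^{-m|x-y|}}{|x-y|}.
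\end{equation}
Then $\Delta\phi=m^2\phi$ away from the centers, $\phi\geq2e^M$ on $\bar S$, and $\int\phi\leq Cm^2|S|$. Put
\[
D_0\equiv\{\phi\geq m^2\}\cup\bigcup_y\{|x-y|\leq1\},\quad D\equiv\{\dist(x,D_0)\leq1\},\quad D'\equiv\{\dist(x,D_0)\leq2\}.
\]
Suppose that $x\in D'$ is farther than $3$ from all centers. Then there is $x'$ with $|x-x'|\leq2$ and $\phi(x')\geq m^2$, and $x'$ is farther than $1$ from all centers. Comparing the sums term by term gives $\phi(x)\geq m^2/(3e^2)$. Chebyshev's inequality therefore yields
\begin{equation}\label{vol}
|D'|\leq C|S|.
\end{equation}

Next we prove a Hardy inequality on $D$. Let $\chi\equiv(1-\dist(x,D_0))_+$ and
\[
B\equiv-\frac{\chi\nabla\phi}{2(1+\phi)}.
\]
Near a center $B=O(|x-y|^{-1})$, so its divergence has no point masses. Outside $D_0$ we have $|\nabla\phi|\leq2\phi\leq2m^2$. Hence
\begin{align*}
\dv B-|B|^2&=\Big(\frac\chi2-\frac{\chi^2}4\Big)\frac{|\nabla\phi|^2}{(1+\phi)^2}-\frac{\nabla\chi\cdot\nabla\phi+\chi m^2\phi}{2(1+\phi)}\\
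&\geq\frac\chi4\,\frac{|\nabla\phi|^2}{(1+\phi)^2}-\frac32m^2\one_D.
\end{align*}
Expanding $\int_D|\nabla f+Bf|^2\geq0$ gives $\int_D|\nabla f|^2\geq\int(\dv B-|B|^2)|f|^2$. Now consider the Lipschitz function
\[
\vartheta\equiv\frac\pi2\min\Big\{1,\ \frac1M\Big(\log\frac{1+\phi}2\Big)_+\Big\}.
\]
It equals $\pi/2$ on $\bar S$, and it is supported in $D_0$, where $\chi=1$. We conclude that for $f\in H^1(\R^3)$,
\begin{equation}\label{hardy}
\int|\nabla\vartheta|^2|f|^2\leq\frac{\pi^2}{M^2}\int_D\Big(|\nabla f|^2+\frac32m^2|f|^2\Big)\leq\int_D\Big(\frac{1-\alpha}2|\nabla f|^2+\frac{m^2}4|f|^2\Big).
\end{equation}

We can now localize (\ref{wnb}). Write $w=w_+-w_-$ with $w_\pm=\max\{\pm w,0\}$, and define
\[
V_S\equiv\sum_{i<j}\Big(w_+(x_i-x_j)\one_D(x_i)\one_D(x_j)-w_-(x_i-x_j)\one_{\bar S}(x_i)\one_{\bar S}(x_j)\Big).
\]
For $\psi\in H^1(\R^{3N})$ and $I\subset\{1,\dots,N\}$, let
\[
\psi_I\equiv\psi\prod_{i\in I}\sin\vartheta(x_i)\prod_{i\notin I}\cos\vartheta(x_i).
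\]
We have the pointwise IMS identities
\[
\sum_I|\psi_I|^2=|\psi|^2,\qquad\sum_I|\nabla_i\psi_I|^2=|\nabla_i\psi|^2+|\nabla\vartheta(x_i)|^2|\psi|^2.
\]
Where $\psi_I\neq0$, every particle of $I$ lies in $D$, and every particle in $\bar S$ belongs to $I$. So there $V_S\geq\sum_{i<j,\ i,j\in I}w(x_i-x_j)$. We multiply (\ref{wnb}) by $\alpha=p/\lambda$, apply it to $\psi_I$ in the variables $x_i$ with $i\in I$, and sum over $I$. This gives
\[
p\int V_S|\psi|^2\geq-\sum_i\int\one_D(x_i)\Big(\alpha|\nabla_i\psi|^2+|\nabla\vartheta(x_i)|^2|\psi|^2+\eps|\psi|^2\Big).
\]
Together with (\ref{hardy}) and $\eps\leq m^2/4$, we obtain
\begin{equation}\label{local}
{\mathcal H}\equiv\sum_i(-\Delta_i+m^2)+pV_S\ \geq\ \sum_i\mathsf h_i,
\end{equation}
where $\mathsf h$ is the one-body operator
\[
\mathsf h\equiv-\nabla\cdot\Big(1-\frac{1+\alpha}2\one_D\Big)\nabla+m^2\Big(1-\frac12\one_D\Big).
\]
From now on these operators carry Dirichlet boundary conditions on $\Omega$, and ${\mathcal H}$ acts on the bosonic Fock space.

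The operator $\mathsf h$ is uniformly elliptic and has a non-negative potential. By Nash's estimate \cite[Chapter 2]{Dav}, the kernel of $e^{-t\mathsf h}$ is at most $Ct^{-3/2}$, where $C$ depends only on $\alpha$. Summing over $t\in\N$, we get
\begin{equation}\label{nash}
\tr\big[\one_O\,(e^{\mathsf h}-1)^{-1}\big]\leq C|O|\qquad\text{for measurable }O.
\end{equation}

We return to the paths. For $\Gamma\in E_{A,S}$, the energy $U_w(\Gamma)$ is the time integral of $V_S$ along the legs. Every path of $\Gamma$ has a contact, so it meets $D$. Adding loops in $\Omega\setminus D$ does not change the integral of $V_S$, and $\Gamma$ can be recovered from the enlarged family as the set of paths which meet $D$. The total weight of such additional loops is
\[
\exp\mu(\omega\subset\Omega\setminus D)=\exp\tr\varphi(\mathsf h'),\qquad\varphi(t)\equiv-\log(1-e^{-t}),
\]
where $\mathsf h'$ is the Dirichlet operator $-\Delta+m^2$ on $\Omega\setminus D$.

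We apply the Feynman--Kac formula (\ref{FK}) to ${\mathcal H}$. In the open case we use $\iint\gamma(x,y)\,dx\,dy\leq|\Omega|\tr\gamma$, which holds for a positive operator $\gamma$ on $L^2(\Omega)$. In the closed case we use $N\geq1$ and $|\Omega|\geq1$. In both cases,
\begin{equation}\label{trace}
e^{\tr\varphi(\mathsf h')}\int_{E_{A,S}}e^{-pU_w}d\cR\leq|\Omega|\Tr\big(Ne^{-{\mathcal H}}\big)\leq|\Omega|\,e^{\tr\varphi(\mathsf h)}\tr(e^{\mathsf h}-1)^{-1}\leq C|\Omega|^2e^{\tr\varphi(\mathsf h)}.
\end{equation}
The second inequality is (\ref{local}) and the min-max principle for each $N$. The third is (\ref{nash}). By (\ref{vol}), the lemma will follow from
\begin{equation}\label{onebody}
\tr\varphi(\mathsf h)\leq\tr\varphi(\mathsf h')+C|D'|.
\end{equation}

To prove (\ref{onebody}), let $\eta\equiv\frac\pi2(1-\dist(x,D))_+$. Let $\mathsf h''$ be the Dirichlet operator $-\frac{1-\alpha}2\Delta$ on the set $\Omega\cap\{\eta>0\}$, which is contained in $D'$. The map $f\mapsto(f\cos\eta,f\sin\eta)$ preserves the $L^2$ norm and sends the form domain of $\mathsf h$ into that of $\mathsf h'\oplus\mathsf h''$. Since $|\nabla\eta|^2\leq3\cdot\one_{D'}$, the IMS formula and the min-max principle give
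\[
\tr\varphi(\mathsf h+3\cdot\one_{D'})\leq\tr\varphi(\mathsf h')+\tr\varphi(\mathsf h'')\leq\tr\varphi(\mathsf h')+C|D'|.
\]
Finally, $\varphi$ is convex with $\varphi'(t)=-(e^t-1)^{-1}$. Hence
\[
\tr\varphi(\mathsf h)\leq\tr\varphi(\mathsf h+3\cdot\one_{D'})+3\tr\big[\one_{D'}(e^{\mathsf h}-1)^{-1}\big].
\]
The last term is at most $C|D'|$ by (\ref{nash}). This proves (\ref{onebody}).
\end{proof}

\section{Appendix}

We show here that Theorem 2 cannot hold in the presence of bound states. Let $v$ have a hard core, $r_0>0$, and suppose that for some $n$ the operator $H_n$ on $L^2(\R^{3n})$ has negative spectrum. We claim that for all large $\beta$ and $L$, the function $Z_\Lambda(\beta,z)$ has a zero in the disc $|z|\leq1/2$.

Because of the hard core, $\Lambda$ holds at most $C|\Lambda|$ particles, and the potential energy of $N$ particles is at least $-CN$. So for $\beta\geq1$ and $|z|\leq1/2$ we have $\log|Z_\Lambda(\beta,z)|\leq C\beta|\Lambda|$. If there were no zero in the disc, the Borel--Carath\'eodory inequality would give
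\begin{equation}\label{app1}
\log Z_\Lambda(\beta,z)\leq C\beta z|\Lambda|\qquad\text{for }0<z\leq1/4.
\end{equation}

On the other hand, there is a symmetric, compactly supported $n$-particle state of negative energy. Place copies of it on a cubic lattice. If the spacing is large enough, the copies have disjoint supports and their interaction is less than half of the binding energy. After symmetrization we obtain, for large $L$, a state in $\Lambda$ with $N\geq c|\Lambda|$ particles and energy at most $-2bN$. Here $b,c>0$ depend only on $v$. Therefore
\begin{equation}\label{app2}
\log Z_\Lambda(\beta,e^{-\beta b})\geq\beta bc|\Lambda|.
\end{equation}
For large $\beta$, (\ref{app2}) contradicts (\ref{app1}). This proves the claim.

\end{document}
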